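\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{idefinition}{Definition}
\renewcommand{\theidefinition}{\Alph{idefinition}}
\theoremstyle{plain}
\newtheorem{iproposition}[idefinition]{Proposition}
\newtheorem{itheorem}[idefinition]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\CPC}{\mathrm{CPC}^*}
\newcommand{\CX}{\mathrm{C}^*_\bullet(X)}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary approach to nuclearity of $\CPC$-limits}
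\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05}
\keywords{Nuclearity, inductive limits, completely positive maps, order zero maps, Petz dual}

\begin{abstract}
We give a short and self-contained proof of the theorem of Courtney and Winter that
the separable nuclear $\Cstar$-algebras are exactly the limits of $\CPC$-systems.
Completely positive approximations of the limit are obtained from Hilbert space
adjoints of the connecting maps. The proof needs neither Connes' theorem, nor
quasidiagonality of cones, nor the structure theory of order zero maps.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A separable $\Cstar$-algebra $A$ is nuclear if there are finite-dimensional
$\Cstar$-algebras $F_n$ and completely positive contractive (c.p.c.)\ maps
\[
A\xrightarrow{\ \psi_n\ }F_n\xrightarrow{\ \varphi_n\ }A
\]
such that $\varphi_n\psi_n(a)\to a$ for each $a\in A$. (By \cite{CE,Kir} this agrees
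with the definition by tensor products, which we will not use.) The compositions
$\rho_{n+1,n}=\psi_{n+1}\varphi_n$ organize the $F_n$ into an inductive system. The limit
$X$ of such a system is a closed self-adjoint subspace of
$F_\infty=\prod F_n/\bigoplus F_n$, and usually not a subalgebra. One would like a
condition on the connecting maps alone which recognizes $X$ as a $\Cstar$-algebra
and which is satisfied often enough to reach every separable nuclear one.

Blackadar and Kirchberg \cite{BK} studied asymptotically multiplicative connecting
maps. Their NF systems produce the separable nuclear $\Cstar$-algebras which are
quasidiagonal. Courtney and Winter \cite{CW} removed this restriction with the following
condition, in which $\rho_{m,n}\colon F_n\to F_m$ denotes the composite of the
connecting maps.

\begin{idefinition}[{\cite[Definition 2.2]{CW}}]\label{defA}
Finite-dimensional $\Cstar$-algebras $F_n$ and c.p.c.\ maps
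$\rho_{n+1,n}\colon F_n\to F_{n+1}$ form a \emph{$\CPC$-system} if, given $k\geq0$,
$x,y\in F_k$ and $\eps>0$, there is $M>k$ such that
\[
\|\rho_{m,l}(1)\,\rho_{m,n}\big(\rho_{n,k}(x)\rho_{n,k}(y)\big)
-\rho_{m,k}(x)\rho_{m,k}(y)\|<\eps
\]
whenever $l,n>M$ and $m>l,n$.
\end{idefinition}

Write $\rho_n\colon F_n\to X$ for the limit maps. The two main results of \cite{CW} are
the following.

\begin{iproposition}[Proposition \ref{prop:product}]\label{propB}
The limit $X$ of a $\CPC$-system, with the norm and involution of $F_\infty$, is a
$\Cstar$-algebra $\CX$ under a product determined by
\[
\rho_k(x)\bullet\rho_k(y)=\lim_n\rho_n\big(\rho_{n,k}(x)\rho_{n,k}(y)\big),
\qquad x,y\in F_k.
\]
\end{iproposition}

The algebras $\CX$ are called \emph{$\CPC$-limits}.

\begin{itheorem}[Corollary \ref{cor:nuclear} and Theorem \ref{thm:converse}]\label{thmC}
A separable $\Cstar$-algebra is nuclear if and only if it is $^*$-isomorphic to a
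$\CPC$-limit.
\end{itheorem}

In \cite{CW}, nuclearity of the limit is deduced from the one-way approximation
property of Ozawa and Sato \cite[Theorem 5.1]{Sato}, and thereby from Connes' theorem on
injective von Neumann algebras \cite{Con}. The converse starts from approximations
with approximately order zero downwards maps \cite{BK,BCW}, which come from
Voiculescu's theorem on quasidiagonality of cones \cite{Voi}. It continues with the
structure theorem for order zero maps \cite{WZ} and a lifting theorem for multiplier
algebras. Later work has widened the setting. Courtney \cite{C} characterized the systems
whose limit is completely order isomorphic to a $\Cstar$-algebra, and Courtney and Winter
\cite{CW2} gave an abstract version of the construction of the product.
Courtney, Galke, van Luijk and Stottmeister \cite{CGLS}, using an argument they credit to
Ding and Peterson, showed that a separable operator system is nuclear precisely
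when it is an inductive limit of matrix algebras.

\bigskip

Here we prove Proposition \ref{propB} and Theorem \ref{thmC} from Stinespring's
theorem, the Hahn--Banach theorem and first facts about $\Cstar$-algebras.

The main point is a direct argument for nuclearity. A positive functional on
$F_\infty$ gives inner products on the $F_n$ for which the connecting maps are
contractions and their adjoints are c.p.c. The Hilbert space norms of the successive
images of an element decrease, hence converge, and this forces the adjoints to
nearly undo the connecting maps. So the adjoints can serve as downwards maps.
These adjoints are the duals of Accardi--Cecchini \cite{AC} and Petz \cite{Petz}, and the
argument is in the spirit of martingale convergence for generalized conditional
expectations \cite{HT}. Its conclusion, Theorem \ref{thm:cpap}, is essentially known
from \cite{C,CGLS}. What we add is the elementary proof; we have not seen
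the duals used for this purpose before.

The other two steps streamline the approach of \cite{CW}. We use the order unit $e$
introduced there, and observe that setting $e=1$ turns $X$ into a
sub-$\Cstar$-algebra of a quotient. Associativity, the $\Cstar$-identity and complete
positivity of the $\rho_n$ are then automatic. For the converse, we cut down a Stinespring
dilation by a quasicentral element of finite rank, a standard device (cf.\ \cite{Arv}).
This gives an inequality from which the $\CPC$ condition follows in one estimate.

\bigskip

Section \ref{sec:prelim} contains two lemmas on c.p.c.\ maps. In Section
\ref{sec:limits} we construct the product and prove nuclearity, and in Section
\ref{sec:converse} we prove the converse. Section \ref{sec:NF}, which is not needed
for Theorem \ref{thmC}, shows that NF systems are $\CPC$-systems.

\section{Completely positive maps and their adjoints}\label{sec:prelim}

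\noindent
We write $A^1$ for the closed unit ball of $A$. By Stinespring's theorem, a c.p.c.\ map
$A\to B(H_0)$ has the form $V^*\pi(\,\cdot\,)V$ for a representation $\pi$ of $A$ and a
contraction $V$. We first recall a familiar consequence (cf.\ \cite[Lemma 3.5]{KW}).

\begin{lemma}\label{lem:schwarz}
Let $\theta\colon A\to B$ be a c.p.c.\ map between $\Cstar$-algebras and let $z,w\in A$.
Then $\theta(w)^*\theta(w)\leq\theta(w^*w)$ and
\[
\|\theta(zw)-\theta(z)\theta(w)\|\leq
\|z\|\,\|\theta(w^*w)-\theta(w)^*\theta(w)\|^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $\theta=V^*\pi(\,\cdot\,)V$ and put $W=(1-VV^*)^{1/2}$ and $T=W\pi(w)V$. Then
$\theta(w^*w)-\theta(w)^*\theta(w)=T^*T$ and
$\theta(zw)-\theta(z)\theta(w)=V^*\pi(z)WT$.
\end{proof}

Fix a faithful trace $\Tr$ on each finite-dimensional $\Cstar$-algebra $F$. A faithful
positive functional on $F$ has the form $\omega=\Tr(d\,\cdot\,)$ with $d$ positive and
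invertible, and it defines an inner product
\[
\langle x,y\rangle_\omega\coloneqq\Tr(d^{1/2}x^*d^{1/2}y).
\]
The associated norm $\|x\|_\omega$ is the Hilbert--Schmidt norm of $d^{1/4}xd^{1/4}$.
Norms without subscript, and the term c.p.c., always refer to the $\Cstar$-norm. The
next lemma is the finite-dimensional form of well-known facts; cf.\ \cite{AC,Petz}.

\begin{lemma}\label{lem:adjoint}
Let $\omega$ and $\nu$ be faithful positive functionals on finite-dimensional
$\Cstar$-algebras $F$ and $G$, respectively.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $0\leq f\leq\omega$, then $|f(x)|^2\leq\|f\|\,\|x\|_\omega^2$ for all $x\in F$.
\item Let $\rho\colon F\to G$ be c.p.c.\ with $\nu\circ\rho\leq\omega$, and let
$\rho^\dagger\colon G\to F$ be its adjoint for the two inner products. Then
$\rho^\dagger$ is c.p.c., and $\rho$ and $\rho^\dagger$ are contractions of Hilbert
spaces.
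\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega=\Tr(d\,\cdot\,)$ and $\nu=\Tr(g\,\cdot\,)$.

(i) We have $f=\Tr(c\,\cdot\,)$ with $0\leq c\leq d$. Then $b=d^{-1/2}cd^{-1/2}$ is a
positive contraction with $f=\langle b,\,\cdot\,\rangle_\omega$. Since
$\|b\|_\omega^2=f(b)\leq\|f\|$, the Cauchy--Schwarz inequality gives the claim.

(ii) Define $\rho^t\colon G\to F$ by $\Tr(\rho^t(y)x)=\Tr(y\rho(x))$. This map is
completely positive, because the positive cones of $\M_r(F)$ and $\M_r(G)$ are self-dual
for the trace pairings. From the definitions,
\[
\rho^\dagger(y)=d^{-1/2}\rho^t(g^{1/2}yg^{1/2})\,d^{-1/2},
\]
so $\rho^\dagger$ is completely positive. The hypothesis $\nu\circ\rho\leq\omega$ says that
$\rho^t(g)\leq d$. Hence $\rho^\dagger(1)\leq1$, and $\rho^\dagger$ is c.p.c.

Finally, $\rho^\dagger\rho$ is a positive operator on the finite-dimensional Hilbert
space $(F,\|\cdot\|_\omega)$, so its norm there is an eigenvalue. No eigenvalue exceeds
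$1$, since $\rho^\dagger\rho$ is contractive for the $\Cstar$-norm.
\end{proof}

\section{The limit of a \texorpdfstring{$\CPC$}{CPC*}-system}\label{sec:limits}

\begin{definition}
A \emph{c.p.c.\ system} is a sequence $(F_n)_{n\geq0}$ of finite-dimensional
$\Cstar$-algebras with c.p.c.\ maps $\rho_{n+1,n}\colon F_n\to F_{n+1}$. A \emph{thread} is a
sequence $x=(x_n)_{n\geq k}$ with $x_n\in F_n$ and $x_{n+1}=\rho_{n+1,n}(x_n)$. Its class in
$F_\infty=\prod F_n/\bigoplus F_n$ is denoted by $\bar x$. The c.p.c.\ map
$\rho_n\colon F_n\to F_\infty$ sends an element to the class of the thread starting
at it. The \emph{limit} of the system is
$X=\overline{\bigcup_n\rho_n(F_n)}\subset F_\infty$.
\end{definition}

Thus the classes of threads form a dense self-adjoint subspace of $X$. For a thread $x$
we have $\rho_n(x_n)=\bar x$, and $\|x_n\|$ decreases to $\|\bar x\|$. Definition
\ref{defA} asks that, for all threads $x$ and $y$,
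\begin{equation}\label{eq:cpc}
\sup_{m>l,n}\|\rho_{m,l}(1)\rho_{m,n}(x_ny_n)-x_my_m\|\longrightarrow0
\qquad(l,n\to\infty).
\end{equation}

\begin{proposition}\label{prop:product}
Let $X$ be the limit of a $\CPC$-system. There is a unique product $\bullet$ which makes
the involutive Banach space $X$ a $\Cstar$-algebra $\CX$ and satisfies
\begin{equation}\label{eq:product}
\bar x\bullet\bar y=\lim_n\rho_n(x_ny_n)
\end{equation}
for all threads $x,y$. The maps $\rho_n\colon F_n\to\CX$ and the inclusion
$\Theta\colon\CX\to F_\infty$ are c.p.c.
\end{proposition}

\begin{proof}
Let $e\in F_\infty$ be the class of $(\rho_{m,m-1}(1))_m$, a positive contraction. Taking
$l=m-1$ in \eqref{eq:cpc} gives
\begin{equation}\label{eq:e}
e\,\rho_n(x_ny_n)\longrightarrow\bar x\bar y.
\end{equation}
If $x$ is a thread of positive elements, then \eqref{eq:e} and its adjoint show that
$e\bar x^2=\lim_ne\rho_n(x_n^2)e=\bar x^2e$, so $e$ commutes with $\bar x$. Such classes span
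a dense subspace of $X$, so $e$ is central in $C\coloneqq\Cstar(1,e,X)\subset F_\infty$. Let
$q\colon C\to C/\overline{(1-e)C}$ be the quotient map.

We claim that $q$ is isometric on $X$. Let $x$ be a thread with $\|\bar x\|=1$. By
Lemma \ref{lem:schwarz},
\[
x_{n+1}^*x_{n+1}\leq\rho_{n+1,n}(x_n^*x_n)\leq\|x_n\|^2\rho_{n+1,n}(1),
\]
and hence $\bar x^*\bar x\leq e\leq1$. Take a state $f$ on $C$ with $f(\bar x^*\bar x)=1$.
Then $f(1-e)=0$, so $f$ vanishes on $(1-e)C$ by the Cauchy--Schwarz inequality. Thus $f$
factors through $q$, and $\|q(\bar x)\|=1$ as claimed.

In particular $q(X)$ is closed. Since $q(e)=1$, \eqref{eq:e} gives
$q(\rho_n(x_ny_n))\to q(\bar x)q(\bar y)$, so $q(X)$ is a sub-$\Cstar$-algebra of $q(C)$. Pulling
back its product along $q|_X$, we obtain $\CX$ and \eqref{eq:product}. Uniqueness follows
by density.

Under the identification $\CX\cong q(X)$, the map $\rho_n$ becomes $q\circ\rho_n$,
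which is c.p.c. If $x$ is an $r\times r$ matrix of threads, then \eqref{eq:product}, applied
entrywise, shows that $\bar x^*\bullet\bar x=\lim_n\rho_n^{(r)}(x_n^*x_n)$ is positive in
$\M_r(F_\infty)$. These elements are dense in the positive cone of $\M_r(\CX)$, so the
isometry $\Theta$ is completely positive.
\end{proof}

\begin{remark}
The inverse of $\Theta$ is the restriction of the $^*$-homomorphism $q$, and
$e(a\bullet b)=ab$ for $a,b\in X$ by \eqref{eq:e}. So $\Theta$ is an order zero complete
order embedding, which is \cite[Proposition 2.7]{CW}.
\end{remark}

We turn to nuclearity. The $\CPC$ condition plays no role in the next result.

\begin{theorem}\label{thm:cpap}
Let $X$ be the limit of a c.p.c.\ system. Then there are c.p.c.\ maps
$\psi_n\colon F_\infty\to F_n$ such that $\|\rho_n\psi_n(a)-a\|\to0$ for all $a\in X$.
\end{theorem}

\begin{proof}
The sets $\mathcal S_n=\{\rho_n\psi\mid\psi\colon F_\infty\to F_n\text{ c.p.c.}\}$ are convex,
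and they increase with $n$ because $\rho_n=\rho_{n+1}\rho_{n+1,n}$. As $X$ is separable, it
suffices to approximate the identity in norm, on finitely many classes of threads at a
time, by members of the convex set $\bigcup_n\mathcal S_n$. By the Hahn--Banach theorem
(applied in a finite direct sum of copies of $F_\infty$), weak approximation is enough.
Any finitely many functionals on $F_\infty$ are linear combinations of finitely many
positive ones, and these are dominated by their sum. We therefore fix a positive functional
$\omega$ on $F_\infty$ and look for c.p.c.\ maps $\psi_n\colon F_\infty\to F_n$, which may depend on
$\omega$, with
\begin{equation}\label{eq:weak}
f(\rho_n\psi_n(\bar x))\longrightarrow f(\bar x)
\quad\text{for all threads $x$ and all }0\leq f\leq\omega.
\end{equation}

Choose faithful positive functionals $\tau_j$ on $F_j$ with $\|\tau_j\|\leq2^{-j}$, and put
\[
\omega_n\coloneqq\omega\circ\rho_n+\sum_{j\geq n}\tau_j\circ\rho_{j,n}.
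\]
Then $\omega_n$ is faithful on $F_n$, and $\omega_m\circ\rho_{m,n}\leq\omega_n$ for $m\geq n$. Write
$\|\cdot\|_n$ for $\|\cdot\|_{\omega_n}$. By Lemma \ref{lem:adjoint}(ii) the adjoints
$\rho_{m,n}^\dagger\colon F_m\to F_n$ are c.p.c. So, for a fixed free ultrafilter $\mathcal U$ on
$\mathbb N$, we can define c.p.c.\ maps
\[
\psi_n\colon F_\infty\to F_n,\qquad
\psi_n([(y_m)_m])\coloneqq\lim_{m\to\mathcal U}\rho_{m,n}^\dagger(y_m).
\]

Let $x$ be a thread. By Lemma \ref{lem:adjoint}(ii), the numbers $\|x_n\|_n^2$ decrease to
some $\lambda\geq0$. For $m\geq n$ we have $\|\rho_{m,n}^\dagger(x_m)\|_n\leq\|x_m\|_m$ and
$\langle\rho_{m,n}^\dagger(x_m),x_n\rangle_{\omega_n}=\|x_m\|_m^2$. Expanding the square, we get
\[
\|\rho_{m,n}^\dagger(x_m)-x_n\|_n^2\leq\|x_n\|_n^2-\|x_m\|_m^2,
\]
and hence $\|\psi_n(\bar x)-x_n\|_n^2\leq\|x_n\|_n^2-\lambda$. If $0\leq f\leq\omega$, then
$0\leq f\circ\rho_n\leq\omega_n$, and Lemma \ref{lem:adjoint}(i) yields
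\[
|f(\rho_n\psi_n(\bar x)-\bar x)|^2=|f\circ\rho_n(\psi_n(\bar x)-x_n)|^2
\leq\|f\|\big(\|x_n\|_n^2-\lambda\big)\longrightarrow0.
\]
This is \eqref{eq:weak}.
\end{proof}

\begin{corollary}\label{cor:nuclear}
Every $\CPC$-limit is nuclear.
\end{corollary}

\begin{proof}
Take $\psi_n$ from Theorem \ref{thm:cpap}. By Proposition \ref{prop:product}, the maps
$\psi_n\Theta\colon\CX\to F_n$ and $\rho_n\colon F_n\to\CX$ are c.p.c., and their compositions
converge to the identity in point-norm.
\end{proof}

\section{From c.p.c.\ approximations to \texorpdfstring{$\CPC$}{CPC*}-systems}
\label{sec:converse}

\noindent
We first show that any approximation can be modified so that the downwards map
almost respects relations of the form $ab=cd$.

\begin{lemma}\label{lem:approx}
Let $A$ be nuclear, $K\subset A$ compact and $\eps>0$. There are a finite-dimensional
$\Cstar$-algebra $F$ and c.p.c.\ maps $A\xrightarrow{\psi}F\xrightarrow{\varphi}A$ such that, for
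all $a,b,c,d\in K$,
\begin{align}
\|\varphi\psi(a)-a\|&\leq\eps,\label{eq:a1}\\
\|\psi(a)\psi(b)-\psi(c)\psi(d)\|&\leq\|ab-cd\|+\eps.\label{eq:a2}
\end{align}
\end{lemma}

\begin{proof}
Since the maps are to be contractive, we may halve $\eps$ and replace $K$ by a sufficiently
fine finite net. So assume that $K$ is finite and $K=K^*$, and put $R=\max_{a\in K}\|a\|$.

Choose c.p.c.\ maps $A\xrightarrow{\psi'}F'\xrightarrow{\varphi'}A$ satisfying \eqref{eq:a1}, with
$F'$ finite-dimensional. Since $F'$ is the range of a conditional expectation on a matrix
algebra, we may assume $F'=B(H_0)$ with $\dim H_0<\infty$. Write $\psi'=V^*\pi(\,\cdot\,)V$ with
$V\colon H_0\to H$ a contraction. Let $P_0=0$, let $P_1$ be the projection onto $VH_0$, and for
$j\geq1$ let $P_{j+1}$ be the projection onto the span of $P_jH$ and $\pi(K)P_jH$. These
projections have finite rank, and the $Q_j=P_j-P_{j-1}$ are mutually orthogonal.

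For $a\in K$, both $\pi(a)$ and $\pi(a)^*$ map each $P_jH$ into $P_{j+1}H$. Hence
\[
[P_j,\pi(a)]=Q_j\pi(a)Q_{j+1}-Q_{j+1}\pi(a)Q_j\qquad(j\geq1).
\]
Summed over $j=1,\dots,N$, each of the two terms on the right gives an operator of norm at most
$R$, by orthogonality. Therefore $h=\frac1N\sum_{j=1}^NP_j$ satisfies
$\|[h,\pi(a)]\|\leq2R/N$ for $a\in K$. Also $0\leq h\leq P_N$ and $h^{1/2}V=V$. Set
\[
F=P_NB(H)P_N,\qquad\psi(a)=h^{1/2}\pi(a)h^{1/2},\qquad\varphi(y)=\varphi'(V^*yV).
\]
Then $\varphi\psi=\varphi'\psi'$, which gives \eqref{eq:a1}. For $a,b\in K$ we have
\[
\|\psi(a)\psi(b)-h^{3/2}\pi(ab)h^{1/2}\|\leq\|[h,\pi(a)]\|\,\|b\|\leq2R^2/N,
\]
so \eqref{eq:a2} holds once $4R^2/N\leq\eps$.
\end{proof}

\begin{theorem}\label{thm:converse}
Every separable nuclear $\Cstar$-algebra $A$ is $^*$-isomorphic to a $\CPC$-limit.
\end{theorem}

\begin{proof}
Let $(s_j)_{j\geq0}$ be dense in $A$. Recursively choose
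$A\xrightarrow{\psi_n}F_n\xrightarrow{\varphi_n}A$ by Lemma \ref{lem:approx}, for $\eps=2^{-n}$ and
the compact set
\[
K_n=\{s_0,\dots,s_n\}\cup\textstyle\bigcup_{j<n}\varphi_j(F_j^1).
\]
Then $\varphi_n\psi_n\to\mathrm{id}_A$ in point-norm. Put $\rho_{n+1,n}=\psi_{n+1}\varphi_n$, and let $X$ be
the limit of this system. By \eqref{eq:a1}, $\|\varphi_j\psi_j\varphi_n-\varphi_n\|\leq2^{-j}$ for
$j>n$. Induction on $m$ gives $\|\varphi_m\rho_{m,n}-\varphi_n\|\leq\sum_{j=n+1}^m2^{-j}$, and so
\begin{equation}\label{eq:sum}
\|\varphi_m\rho_{m,n}-\varphi_n\|\leq2^{-n},\qquad
\|\rho_{m,n}-\psi_m\varphi_n\|\leq2^{-n}\qquad(m>n).
\end{equation}

Let $x$ and $y$ be threads of contractions, and set
\[
a_n=\varphi_n(x_n),\quad b_n=\varphi_n(y_n),\quad
c_n=\varphi_n(x_ny_n),\quad u_n=\varphi_n(1).
\]
These elements lie in $K_m$ for $m>n$. By \eqref{eq:sum}, $(a_n)_n$ and $(b_n)_n$ converge, say to
$a$ and $b$. Since $x_m=\psi_m(a_{m-1})$ and $y_m=\psi_m(b_{m-1})$, we have
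$\|x_m-\psi_m(a)\|\to0$ and $\|y_m-\psi_m(b)\|\to0$. For $w_n=\psi_n(b)$, Lemma
\ref{lem:schwarz} gives
\[
0\leq\varphi_n(w_n^*w_n)-\varphi_n(w_n)^*\varphi_n(w_n)
\leq\varphi_n\psi_n(b^*b)-\varphi_n\psi_n(b)^*\varphi_n\psi_n(b)\longrightarrow0.
\]
By the same lemma, $\|\varphi_n(zy_n)-\varphi_n(z)b\|\to0$ uniformly in $z\in F_n^1$, and
likewise for $x_n$ and $a$. Taking $z=x_n$ in the first case and $z=1$ in the second, we find
\begin{equation}\label{eq:lim}
c_n\longrightarrow ab\qquad\text{and}\qquad u_na\longrightarrow a.
\end{equation}
Now for $m>l,n$, the estimates \eqref{eq:sum} and \eqref{eq:a2} give
\begin{align*}
&\|\rho_{m,l}(1)\rho_{m,n}(x_ny_n)-x_my_m\|\\
&\qquad\leq2^{-l}+2^{-n}+\|\psi_m(u_l)\psi_m(c_n)-\psi_m(a_{m-1})\psi_m(b_{m-1})\|\\
&\qquad\leq2^{-l}+2^{-n}+2^{-m}+\|u_lc_n-a_{m-1}b_{m-1}\|.
\end{align*}
By \eqref{eq:lim}, this tends to $0$ as $l,n\to\infty$, uniformly in $m>l,n$. After scaling,
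\eqref{eq:cpc} holds for all threads, so we have a $\CPC$-system.

It remains to identify the limit. The $^*$-linear map $\Psi\colon A\to F_\infty$,
$\Psi(s)=[(\psi_n(s))_n]$, is isometric because
$\|\varphi_n\psi_n(s)\|\leq\|\psi_n(s)\|\leq\|s\|$. We saw that $\bar x=\Psi(a)$, so
$X\subset\Psi(A)$. By \eqref{eq:sum} we have $\|\rho_n-\Psi\varphi_n\|\leq2^{-n}$, so
$\Psi(s)=\lim_n\rho_n(\psi_n(s))\in X$ for every $s\in A$. Thus $\Psi(A)=X$. Finally, by
\eqref{eq:product} and \eqref{eq:lim},
\[
\Psi(a)\bullet\Psi(b)=\lim_n\rho_n(x_ny_n)=\lim_n\Psi(c_n)=\Psi(ab).
\]
By scaling and density, $\Psi\colon A\to\CX$ is a $^*$-isomorphism.
\end{proof}

This completes the proof of Theorem \ref{thmC}.

\begin{remark}
The argument also gives the refinement in \cite[Theorem 3.6]{CW}, where one starts from
prescribed approximations $(F_n,\psi_n,\varphi_n)_n$ whose induced map $\Psi$ has order zero.
The structure theorem \cite[Theorem 3.3]{WZ} provides a positive contractive multiplier $h$ of
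$\Cstar(\Psi(A))$ with $\Psi(a)\Psi(b)=h\Psi(ab)$ for all $a,b\in A$. So, for given $K$ and
$\eps$, both \eqref{eq:a1} and \eqref{eq:a2} hold for all large $n$. The recursion above can then
be carried out by selecting a subsequence of the prescribed approximations.
\end{remark}

\section{Comparison with NF systems}\label{sec:NF}

\noindent
A c.p.c.\ system is an \emph{NF system} \cite{BK} if
\[
\sup_{m>n}\|\rho_{m,n}(x_ny_n)-x_my_m\|\longrightarrow0\qquad(n\to\infty)
\]
for all threads $x,y$. By \cite[Theorem 4.4]{CW}, such a system has a $\CPC$-subsystem. It
turns out that no subsystem is needed.

\begin{proposition}
Every NF system is a $\CPC$-system, and its product $\bullet$ is the product of $F_\infty$.
\end{proposition}

\begin{proof}
Let $x,y$ be threads of contractions and let $m>l,n$. Lemma \ref{lem:schwarz}, with
$\theta=\rho_{m,l}$, $z=1$ and $w=x_l$, bounds $\|\rho_{m,l}(1)x_m-x_m\|$. It follows that the norm in
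\eqref{eq:cpc} is at most
\[
\|\rho_{m,n}(x_ny_n)-x_my_m\|+\|\rho_{m,l}(x_l^*x_l)-x_m^*x_m\|^{1/2},
\]
which tends to $0$ as required. The NF condition also gives
$\rho_n(x_ny_n)\to\bar x\bar y$, which identifies the product.
\end{proof}

In particular, Corollary \ref{cor:nuclear} proves that limits of NF systems are nuclear
without appeal to the permanence of nuclearity under quotients.

\end{document}
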